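\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\GL{{\mathrm {GL}}}
\def\SL{{\mathrm {SL}}}
\def\PGL{{\mathrm {PGL}}}
\def\PSL{{\mathrm {PSL}}}
\def\Sp{{\mathrm {Sp}}}
\def\GSp{{\mathrm {GSp}}}
\def\GO{{\mathrm {GO}}}
\def\D{{\mathrm {D}}}
\def\bG{{\mathbf G}}
\def\bT{{\mathbf T}}
\def\bC{{\mathbf C}}

\begin{document}

\title[The Divisibility Graph and the Coxeter number]
{The Divisibility Graph of finite groups of Lie type and the Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdolghafourian, Iranmanesh and Niemeyer proved that the Divisibility Graph
of a finite classical or exceptional group in odd characteristic has at most
one connected component with more than one vertex. We give a short proof. It
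needs the centraliser order of only one unipotent element, and it uses neither
the Prime Graph nor a computer.
\end{abstract}

\maketitle

\noindent
{\small {\sc Keywords:}\quad
Divisibility Graph, Finite Group of Lie Type, Coxeter Number}

\section{Introduction}\label{sec:introd}

The conjugacy class lengths of a finite group $G$ give rise to a number of
graphs. One of them, due to Camina and Camina \cite{CaminaCamina}, is the
\emph{Divisibility Graph} $\D(G)$. Its vertices are the class lengths other
than $1$, and each vertex is joined to those of its proper divisors which are
vertices. Question~7 of \cite{CaminaCamina} asks for the number of its
connected components.

Abdolghafourian and Iranmanesh treated the symmetric and alternating groups in
\cite{AI1} and the groups $\PSL(2,q)$ and $\mathrm{Sz}(q)$ in \cite{AI2}. With
Niemeyer \cite[Theorem~1]{AIN} they showed that, for groups of Lie type in odd
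characteristic, all components but at most one are single vertices. Their proof
computes the $q$-part of every unipotent centraliser in the classical groups,
consults tables of unipotent classes and of involutions in the exceptional
groups, and applies the work of Williams \cite{Williams} on the Prime Graph.
For bad primes it determines the graphs from lists of centraliser orders, in
type $E_7$ by computer. May and Yang \cite{MayYang} have recently treated
characteristic $2$ along the same lines, again going through the unipotent
centralisers family by family.

Here we prove the following form of the theorem without these computations.
The sign $\epsilon$ is $1$ for linear groups and $-1$ for unitary groups.

\begin{theorem}\label{main}
Let $G$ be a finite group of Lie type in odd characteristic, as in
Section~$\ref{sec:ourgroups}$, and let $L$ be the subgroup generated by its
unipotent elements. Then at most one connected component of $\D(G)$ has more
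than one vertex, except possibly when
\begin{equation}\tag{$*$}\label{exc}
L=\PSL^\epsilon(n,Q)\quad\text{and}\quad G/Z(G)=\PGL^\epsilon(n,Q),
\end{equation}
where $n$ is an odd prime dividing $Q-\epsilon$.
\end{theorem}

The case \eqref{exc} does not arise in \cite{AIN}, since by the standing
assumption of \cite[Section~2.1]{AIN} a linear or unitary group lies between
$\SL^\epsilon(n,q)$ and $\GL^\epsilon(n,q)$. So Theorem~\ref{main} contains
\cite[Theorem~1]{AIN}. In particular we have the following.

\begin{corollary}\label{cor:main}
Let $G$ be a group of exceptional Lie type in odd characteristic, twisted or
not and of any isogeny type, or let $\Omega\le G\le\Delta$, where $q$ is odd
and $(\Omega,\Delta)$ is one of
\begin{itemize}
\item $(\SL^\epsilon(n,q),\GL^\epsilon(n,q))$ with $n\ge3$;
\item $(\Sp(n,q),\GSp(n,q))$ with $n\ge4$;
\item $(\Omega^\eta(n,q),\GO^\eta(n,q))$ with $\eta\in\{\circ,+,-\}$ and
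  $n\ge5$, or with $(n,\eta)=(4,+)$.
\end{itemize}
Then at most one connected component of $\D(G)$ has more than one vertex. Here
$\GO$ may denote either the isometry group or the similarity group.
\end{corollary}

We now compare the proof with that of \cite{AIN}. From there we keep the plan
of building one component around a regular unipotent element and the
involutions, and of looking for the other vertices among the maximal tori. Two
observations remove the case analysis. Let $p$ be the characteristic, $\ell$
the rank and $h$ the Coxeter number.

First, a Sylow $p$-subgroup has an abelian quotient of order $q^\ell$, so
$q^\ell$ divides the order of every unipotent centraliser. This one line
replaces the calculations of \cite[Section~3.1]{AIN}. For a bad prime one more
factor $p$ is needed, and a count of roots provides it.

Second, a regular semisimple element has order at least $h$ modulo the centre,
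whereas the prime divisors of the order of the Weyl group are at most $h$. So
unless $h$ is prime, a vertex outside the main component comes from a torus
whose order modulo the centre is prime to that of the Weyl group, and Sylow's
theorem shows that it is isolated. If $h$ is prime, the type is $A_{h-1}$ and
only one torus is left to examine.

The bound on the order of a regular element is due to Kostant \cite{Kostant};
we include the usual proof by alcoves. The use of Sylow's theorem is a version
of the familiar argument that $CC$-subgroups are Hall subgroups (see
\cite{Babaietal,Williams}).

\subsection{Example}

The exception \eqref{exc} cannot be dropped. The non-trivial elements of
$\PGL(3,7)$ have centralisers of orders
\[
49,\ 2058,\ 42,\ 2016,\ 48,\ 36,\ 108\qquad\text{and}\qquad 57,\ 171,
\]
and these two lists are the connected components. The Coxeter torus has order
$57$, and its elements of order $3$ have centralisers of order $171$. In
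characteristic $2$, components with two vertices arising from irreducible tori
were found by May and Yang \cite{MayYang}.

\section{Background}\label{sec:back}

Let $G$ be a finite group with centre $Z$, and let bars denote images in $G/Z$.
For a non-central element $x$ put
\[
d(x)=|C_G(x):Z|.
\]
Since $|x^G|\,d(x)=|\overline G|$, we may take the numbers $d(x)$ as the
vertices of $\D(G)$. We call non-central elements $x$ and $y$
\emph{equivalent}, and write $x\sim y$, if $d(x)$ and $d(y)$ lie in the same
connected component. The first two parts of the next lemma are contained in
\cite[Lemma~4]{AIN}.

\begin{lemma}\label{lem:sim}
Let $x,y\in G\setminus Z$.
\begin{enumerate}
\item If $\overline y$ is a power of $\overline x$, then $x\sim y$.
\item If $xy=yx$ and $\gcd(|\overline x|,|\overline y|)=1$, then $x\sim y$.
\item If a prime $r$ divides $d(x)$, then $C_G(x)$ contains an $r$-element $s$
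  with $|\overline s|=r$ and $s\sim x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $C_G(x)\le C_G(y)$. In (2) both $\overline x$ and $\overline y$
are powers of $\overline{xy}$. For (3) choose an element of order $r$ in
$C_G(x)/Z$, taking a power of $\overline x$ if $r$ divides $|\overline x|$.
Lift it to an $r$-element $s$ and apply (1) or (2).
\end{proof}

\subsection{The groups we consider}\label{sec:ourgroups}

Let $p$ be an odd prime. Let $\bG$ be a connected reductive group over
$\overline{\F}_p$ with a Frobenius morphism $F$ in the sense of
\cite[Section~1.17]{Carter}, and let $q$ be the absolute value of the
eigenvalues of $F$ on the character group of an $F$-stable maximal torus. We
also admit one disconnected group: $\bG$ may be the group of all similarities
of a non-degenerate quadratic space of even dimension at least $4$ defined over
$\F_q$. In this case, the \emph{orthogonal case}, $|\bG:\bG^\circ|=2$.

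Let $\Phi$ be the root system of $\bG^\circ$, let $\ell$ be the rank of $\Phi$
and let $W$ be its Weyl group. The unipotent elements of $\bG^F$ generate a
central product $L=L_1\cdots L_k$, with one factor for each $F$-orbit of simple
factors of $\bG^\circ$. We consider all groups $G$ with
\[
L\le G\le \bG^F
\]
such that either $k\ge2$, or $k=1$ and the simple factors are not of type
$A_1$. Thus we leave out only $L=1$, $\SL(2,Q)$ and $\PSL(2,Q)$. The groups of
Corollary~\ref{cor:main} are of this form, with $L=\Omega$ in the classical
cases, and all of them have $k=1$ unless $L=\Omega^+(4,q)$. We put
$G^\circ=G\cap\bG^\circ$.

Let $\Phi_1$ be an irreducible component of $\Phi$ belonging to $L_1$, and let
$h$ be its Coxeter number, so that its highest root has height $h-1$. If $k=1$,
then $h\ge3$, $|\Phi|=\ell h$, no prime divisor of $|W|$ exceeds $h$, and $h$
is even unless $\Phi_1$ has type $A_{h-1}$ (see \cite[Planches]{Bourbaki}). The
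odd prime $p$ is \emph{bad} if $p=3$ and $\Phi_1$ is exceptional, or if $p=5$
and $\Phi_1$ has type $E_8$. Otherwise it is \emph{good}.

We use the following standard facts.

\begin{enumerate}
\item[(F1)] We have $Z=G\cap Z(\bG)$. So $Z$ lies in every maximal torus and
has order prime to $p$. See \cite[Theorem~2.2.6]{GLS}, or Schur's lemma in the
orthogonal case.

\item[(F2)] Let $\bC\le\bG$ be an $F$-stable connected reductive subgroup of
maximal rank with $\nu$ positive roots. The Sylow $p$-subgroups of $\bC^F$ have
order $q^\nu$. If $\nu>0$, their number is even, being a multiple of the index
$1+p^a$ of a Borel subgroup in a minimal parabolic subgroup. A Sylow
$p$-subgroup $U$ of $G$ has an abelian quotient of order $q^\ell$, obtained by
factoring out the non-simple root subgroups. See \cite[Section~2.9]{Carter} and
\cite[Chapter~24]{MalleTesterman}.

\item[(F3)] A semisimple element $s\in G^\circ$ lies in an $F$-stable maximal
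torus $\bT$. The group $C_\bG(s)^\circ$ is $F$-stable and reductive, with
maximal torus $\bT$ and root system $\{\alpha\in\Phi\mid\alpha(s)=1\}$. It
contains every unipotent element commuting with $s$. See
\cite[Section~3.5]{Carter} and \cite[Section~14.1]{MalleTesterman}.

\item[(F4)] Let $k=1$. Put $m=q^\ell$ if $p$ is good and $m=pq^\ell$ if $p$ is
bad. Then $L$ contains a regular unipotent element, and its centraliser in
$(\bG^\circ)^F$ is the direct product of $Z(\bG)^F$ and a group of order $m$.
See \cite[Section~5.1]{Carter} and \cite[III.1.14]{SpringerSteinberg}, and for
bad primes \cite[Section~22.2]{LS} and \cite{Ward}.

\item[(F5)] The group $G^\circ$ acts on $L_j$ by inner-diagonal automorphisms.
Among these the inner ones form a normal subgroup of index $e_j$, say. The
number $e_j$ is prime to $p$ and divisible by $|Z(L_j)|$, and each of its prime
divisors divides $|L_j/Z(L_j)|$. Moreover $e_1\le h$. See
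\cite[Theorem~2.5.12]{GLS} and \cite[Tables~24.1 and~24.2]{MalleTesterman}.
This is needed only for $k\ge2$.
\end{enumerate}

\section{Proof of the main theorem}

In Section~\ref{sec:semi} we study semisimple elements of prime order modulo
$Z$. For $k=1$ we show in Section~\ref{sec:uni} that the vertices divisible by
$2$ or $p$ lie in one component, and in Section~\ref{sec:iso} that the vertices
outside this component are isolated unless \eqref{exc} holds.
Section~\ref{sec:prod} deals with $k\ge2$.

\subsection{Non-regular semisimple elements}\label{sec:semi}

\begin{lemma}\label{lem:semi}
Let $r\ne p$ be a prime and let $s\in G$ be an $r$-element with
$|\overline s|=r$.
\begin{enumerate}
\item If $r<h$, then $p$ divides $d(s)$.
\item If $p$ divides $d(s)$, then $d(s)$ is even.
\item If $r=2$, $k=1$ and $p$ is bad, then $q^\ell$ divides $d(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
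Put $\bC=C_\bG(s)^\circ$ and suppose first that $s\in G^\circ$. By (F3), and
since $L\le G$, the groups $C_G(s)$ and $\bC^F$ have the same Sylow
$p$-subgroups. These have order $q^\nu$, where $2\nu$ is the number of roots
$\alpha$ with $\alpha(s)=1$.

(1) Suppose that $\nu=0$. Evaluation at $s$ is a homomorphism from $\Z\Phi_1$
to the group of $r$-th roots of unity, which we identify with $\frac1r\Z/\Z$.
It lifts to a linear form $\lambda$ on $\mathbb R\Phi_1$ with
$\lambda(\Phi_1)\subseteq\frac1r\Z\setminus\Z$. The affine Weyl group preserves
this condition and is transitive on alcoves. So there is such a form with
$0<\lambda(\alpha)<1$ for all positive roots $\alpha$. It is at least $1/r$ on
each simple root, and the highest root gives $(h-1)/r<1$. Hence $r\ge h$.

(2) By (F2) the number of Sylow $p$-subgroups of $C_G(s)$ is even. This number
divides $d(s)$, because $Z$ normalises each of them.

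(3) In an exceptional root system each $W$-orbit $\Psi$ of roots contains a
triple with sum zero. By transitivity, all roots of $\Psi$ lie in equally many
such triples. The three roots of a triple take values $\pm1$ at $s$ with
product $1$, so at least one of them takes the value $1$. By double counting,
at least a third of the roots in $\Psi$ are trivial on $s$. As $h\ge6$, we get
$2\nu\ge|\Phi|/3=\ell h/3\ge2\ell$.

Now let $s\notin G^\circ$. Then we are in the orthogonal case and $r=2$, so
only (1) needs proof. If $h>2$, the quadratic space has dimension at least $6$.
As $s^2$ is scalar, $s$ has two eigenspaces over $\overline{\F}_p$. They are
either both totally singular, or non-degenerate and perpendicular. The former
would put $s$ in $\bG^\circ$. So $\bC$ is generated by the scalars and the
special orthogonal groups of the two eigenspaces, one of which has dimension at
least $3$. Thus $\bC$ is reductive and not a torus, and $\bC^F$ contains a
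non-trivial unipotent element.
\end{proof}

\subsection{Unipotent elements}\label{sec:uni}

\begin{lemma}\label{lem:uni}
Let $k=1$. Then the vertices divisible by $2$ or by $p$ all lie in one
connected component of $\D(G)$.
\end{lemma}

\begin{proof}
Let $u\in G$ be regular unipotent. By (F4), $d(u)$ divides $2m$, and it divides
$m$ if $\bG$ is connected. We show that $x\sim u$ whenever $2$ or $p$ divides
$d(x)$.

Suppose that $d(x)$ is even. By Lemma~\ref{lem:sim}(3) we may assume that $x$
is a $2$-element with $|\overline x|=2$. Let $P$ be a Sylow $p$-subgroup of
$C_G(x)$, and let $U\ge P$ be a Sylow $p$-subgroup of $G$. Since $h\ge3$,
Lemma~\ref{lem:semi}(1) gives $P\ne1$. We claim that $m$ divides $d(v)$ for
some $v\in P\setminus\{1\}$.

If $p$ is good, any such $v$ will do. Indeed $v^U\subseteq vU'$, and so
\[
|C_U(v)|\ge|U:U'|\ge q^\ell=m.
\]
If $p$ is bad, then $|P|\ge m/p$ by Lemma~\ref{lem:semi}(3), and
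$|U|\ge q^{3\ell}\ge m$. So $P$ has index at most $p$ in a subgroup $P_1\le U$
of order at least $m$. As $P$ is normal in $P_1$, we can take
$1\ne v\in P\cap Z(P_1)$. This proves the claim. Since $x$ centralises $v$, it
follows that $2m$ divides $d(v)$. Hence $v\sim u$, and $x\sim v$ by
Lemma~\ref{lem:sim}(2).

Now suppose that $p$ divides $d(x)$. By Lemma~\ref{lem:sim}(3) we may assume
that $x$ is unipotent. If a prime $r\ne p$ divides $d(x)$, take $s\in C_G(x)$
as in Lemma~\ref{lem:sim}(3). Then $p$ divides $d(s)$, so $d(s)$ is even by
Lemma~\ref{lem:semi}(2), and $x\sim s\sim u$.

Otherwise $d(x)$ is a power of $p$. If $\bG$ is connected, so is $d(u)$, and
$x\sim u$. In the orthogonal case let $z$ be a long root element. It is central
in a Sylow $p$-subgroup, so $d(x)$ divides $d(z)$. It also lies in a long root
subgroup $\SL(2,q)$, whose central involution has a $(-1)$-eigenspace of
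dimension $4<2\ell$. So $d(z)$ is even, and $x\sim z\sim u$.
\end{proof}

\subsection{Isolated vertices}\label{sec:iso}

Let $k=1$. We call a non-central element $x$, and the vertex $d(x)$,
\emph{remote} if $d(x)$ lies outside the component of Lemma~\ref{lem:uni}.

Let $x$ be remote. Then $d(x)$ is prime to $2p$, so $C_G(x)\le G^\circ$ and $x$
is semisimple. By (F2) and (F3), $\bT_x=C_\bG(x)^\circ$ is an $F$-stable
maximal torus containing $x$. Put $T_x=G\cap\bT_x$. Then
$Z\le T_x\le C_G(x)$. Since $C_G(x)$ normalises $\bT_x$, the quotient
$C_G(x)/T_x$ embeds in $N_{\bG^\circ}(\bT_x)^F/\bT_x^F$, and hence in $W$.

\begin{lemma}\label{lem:notprime}
If $h$ is not prime, then distinct remote vertices are coprime. In particular
every remote vertex is isolated.
\end{lemma}

\begin{proof}
Let $x$ be remote and let $r$ be a prime divisor of $d(x)$. By
Lemmas~\ref{lem:sim}(3) and~\ref{lem:semi}(1) we have $r\ge h$, and so $r>h$.
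Hence $d(x)$ is prime to $2|W|$. It follows that $C_G(x)=T_x$, and this holds
for every remote element.

Let $R$ be the Sylow $r$-subgroup of $T_x$ and choose $y\in R\setminus Z$. As
$C_G(x)=T_x\le C_G(y)$, the element $y$ is remote, and $\bT_y=\bT_x$ because
$\bT_x$ centralises $y$. Therefore $C_G(R)=T_x$ and $C_\bG(R)^\circ=\bT_x$. So
$N_G(R)$ normalises $\bT_x$, and $|N_G(R):T_x|$ divides $2|W|$, which is prime
to $r$. Thus $R$ is a Sylow $r$-subgroup of $N_G(R)$, and hence of $G$. By
Sylow's theorem $d(x)=|C_G(R):Z|$ is determined by $r$ alone. So $r$ divides no
other remote vertex.
\end{proof}

\begin{lemma}\label{lem:prime}
If $h$ is prime, then there is at most one remote vertex, unless \eqref{exc}
holds with $n=h$.
\end{lemma}

\begin{proof}
Here $h$ is odd, and $\overline G$ is $\PSL^\epsilon(h,Q)$ or
$\PGL^\epsilon(h,Q)$ for some power $Q$ of $p$. Let $x$ be remote. Then
$\overline{T_x}$ is the intersection of $\overline G$ with the image of a
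maximal torus $S$ of $\GL^\epsilon(h,Q)$. The classes of such tori correspond
to the partitions $(n_i)$ of $h$ (see \cite[Section~25.1]{MalleTesterman}). The
natural module is a direct sum, orthogonal if $\epsilon=-1$, of subspaces of
dimensions $n_i$, and $S$ is the direct product of cyclic groups of orders
$Q^{n_i}-\epsilon^{n_i}$, each acting on one summand and containing $-1$.

Suppose that there are at least two summands. As $h$ is odd, either the first
summand or the sum of the others has even dimension. Acting by $-1$ on this
space and by $1$ on the remaining summands gives a non-scalar involution of
determinant $1$ in $S$. This is impossible, since $d(x)$ is odd. So $S$ is a
Coxeter torus, corresponding to an $h$-cycle, and its relative Weyl group has
order $h$. Hence $d(x)\in\{t,ht\}$, where $t=|\overline{T_x}|$ does not depend
on $x$. Explicitly, with $t_0=(Q^h-\epsilon)/(Q-\epsilon)$, we have $t=t_0$ if
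$\overline G=\PGL^\epsilon(h,Q)$, and $t=t_0/\gcd(h,Q-\epsilon)$ otherwise.

Suppose that $d(x)=ht$. By Lemma~\ref{lem:sim}(3) there is a remote element $s$
with $|\overline s|=h$. As $s\in T_s$, the prime $h$ divides $t$. Now $h$
divides $t_0$ only if it divides $Q-\epsilon$, and then
$t_0\equiv h\pmod{h^2}$. So $h$ divides $Q-\epsilon$, we have
$\overline G=\PGL^\epsilon(h,Q)$, and $G=LT_x$. If $L$ were
$\SL^\epsilon(h,Q)$, then $x$ would act on $L$ as conjugation by a matrix in
$S$ with distinct eigenvalues. This would give $C_L(x)\le T_x$ and so
$C_G(x)=T_x$, a contradiction. Hence $L=\PSL^\epsilon(h,Q)$ and \eqref{exc}
holds.
\end{proof}

\subsection{Central products}\label{sec:prod}

For Corollary~\ref{cor:main} the last lemma is needed only when
$L=\Omega^+(4,q)$.

\begin{lemma}\label{lem:prod}
Let $k\ge2$. Then all vertices of $\D(G)$, with at most one exception, lie in
one connected component.
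\end{lemma}

\begin{proof}
If $G\ne G^\circ$, then $L=\Omega^+(4,q)$, we have $e_1=e_2=2$, and the
elements outside $G^\circ$ interchange the factors $L_1,L_2\cong\SL(2,q)$.

Let $y\in G$ be an $r$-element, where $r$ is a prime not dividing $e_j$. Then
$y\in G^\circ$, and by (F5) a unique $r$-element $y_j\in L_j$ acts on $L_j$ as
$y$ does. We claim that $y\sim y_j$ if $y_j\ne1$. By uniqueness
$C_{G^\circ}(y)\le C_{G^\circ}(y_j)$, which proves the claim if
$C_G(y)\le G^\circ$. Otherwise $y$ acts non-trivially on both factors. Taking
$j=1$, the index $|C_{G^\circ}(y_1):C_{G^\circ}(y)|$ is then a multiple of
$|L_2:C_{L_2}(y_2)|$. This is even, as is every non-central class length of
$\SL(2,q)$. So again $d(y)$ divides $d(y_1)$.

We apply the claim with $r=p$. Every non-trivial unipotent element is
equivalent to one in some $L_j$. If $v\in L_i$ and $w\in L_j$ are non-trivial
unipotent elements with $i\ne j$, then $v\sim vw\sim w$. So by
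Lemma~\ref{lem:sim}(3) all vertices divisible by $p$ lie in one component
$\mathcal M$. It contains $d(g)$ for all $g\in L_1\setminus Z(L_1)$, since $g$
centralises $L_2$.

Let $d(x)\notin\mathcal M$, let $r$ be a prime divisor of $d(x)$, and take
$s\sim x$ as in Lemma~\ref{lem:sim}(3). As $p$ does not divide $d(s)$, the
element $s$ does not centralise $L_1$. So $r$ divides $e_1$, for otherwise
$s\sim s_1$. But $r\ge h\ge e_1$ by Lemma~\ref{lem:semi}(1). Hence $r=e_1$, and
every vertex outside $\mathcal M$ is a power of this prime.

Since $r$ divides $|L_1/Z(L_1)|$, a Sylow $r$-subgroup $R$ of $G^\circ$ fixes a
non-trivial element $gZ(L_1)$ of $L_1/Z(L_1)$. Then
$|R:C_R(g)|\le|Z(L_1)|\le r$. So every power of $r$ smaller than
$|\overline R|$ divides $d(g)$, and therefore $d(x)\ge|\overline R|$. If this
inequality were strict, then $G\ne G^\circ$, $r=2$, and $x$ would centralise a
Sylow $2$-subgroup of $G$. Such a subgroup contains an absolutely irreducible
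group $Q_8\circ Q_8\le L$, so $x$ would be scalar. Thus $|\overline R|$ is the
only possible vertex outside $\mathcal M$.
\end{proof}

Theorem~\ref{main} now follows from Lemmas~\ref{lem:uni}, \ref{lem:notprime}
and~\ref{lem:prime} if $k=1$, and from Lemma~\ref{lem:prod} if $k\ge2$.

\begin{thebibliography}{99}

\bibitem{AI1}
A.~Abdolghafourian and M.~A.~Iranmanesh, Divisibility graph for symmetric and
alternating groups. \emph{Comm. Algebra} \textbf{43} (2015) 2852--2862.

\bibitem{AI2}
A.~Abdolghafourian and M.~A.~Iranmanesh, On the number of connected components
of divisibility graph for certain simple groups. \emph{Trans. Comb.}
\textbf{5}(2) (2016) 33--40.

\bibitem{AIN}
A.~Abdolghafourian, M.~A.~Iranmanesh and A.~C.~Niemeyer, The divisibility graph
of finite groups of Lie type. \emph{J. Pure Appl. Algebra} \textbf{221} (2017).
Numbering as in arXiv:1612.04410.

\bibitem{Babaietal}
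L.~Babai, P.~P.~P\'alfy and J.~Saxl, On the number of $p$-regular elements in
finite simple groups. \emph{LMS J. Comput. Math.} \textbf{12} (2009) 82--119.

\bibitem{Bourbaki}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV, V et VI}.
Hermann, Paris (1968).

\bibitem{CaminaCamina}
A.~R.~Camina and R.~D.~Camina, The influence of conjugacy class sizes on the
structure of finite groups: a survey. \emph{Asian-Eur. J. Math.} \textbf{4}
(2011) 559--588.

\bibitem{Carter}
R.~W.~Carter, \emph{Finite groups of Lie type: conjugacy classes and complex
characters}. Wiley, Chichester (1985).

\bibitem{GLS}
D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The classification of the finite
simple groups, Number~3}. Math. Surveys Monogr. \textbf{40.3}, Amer. Math.
Soc., Providence (1998).

\bibitem{Kostant}
B.~Kostant, The principal three-dimensional subgroup and the Betti numbers of a
complex simple Lie group. \emph{Amer. J. Math.} \textbf{81} (1959) 973--1032.

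\bibitem{LS}
M.~W.~Liebeck and G.~M.~Seitz, \emph{Unipotent and nilpotent classes in simple
algebraic groups and Lie algebras}. Math. Surveys Monogr. \textbf{180}, Amer.
Math. Soc., Providence (2012).

\bibitem{MalleTesterman}
G.~Malle and D.~Testerman, \emph{Linear algebraic groups and finite groups of
Lie type}. Cambridge Stud. Adv. Math. \textbf{133}, Cambridge University Press
(2011).

\bibitem{MayYang}
L.~May and Y.~Yang, Components of the divisibility graph of finite groups of
Lie type in defining characteristic $2$. arXiv:2608.12501 (2026).

\bibitem{SpringerSteinberg}
T.~A.~Springer and R.~Steinberg, Conjugacy classes. In \emph{Seminar on
algebraic groups and related finite groups}, Lecture Notes in Math.
\textbf{131}, Springer, Berlin (1970).

\bibitem{Ward}
H.~N.~Ward, On Ree's series of simple groups. \emph{Trans. Amer. Math. Soc.}
\textbf{121} (1966) 62--89.

\bibitem{Williams}
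J.~S.~Williams, Prime graph components of finite groups. \emph{J. Algebra}
\textbf{69} (1981) 487--513.

\end{thebibliography}

\end{document}
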